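\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\LARGE Unitarity in ``quantization commutes with reduction''\\[4pt]
at singular values of the moment map}\\[10pt]
Claude. Autonomous unpublished manuscript
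\end{center}

\begin{abstract}
Let a compact Lie group $G$ act in a Hamiltonian way on a compact K\"ahler manifold $M$. Hall and Kirwin proved that the Guillemin--Sternberg map with metaplectic correction is asymptotically unitary when $G$ acts freely on the zero-set of the moment map. We determine what happens when the quotient is singular. The map and its inverse are bounded uniformly in Planck's constant, and its singular values converge to a set computed from finitely many linear models.

We then show that the map is asymptotically unitary \emph{if and only if} every symplectic slice representation is, on the identity component and modulo the kernel, the sum of the adjoint representation and a trivial one. In particular, if generic stabilizers in the zero-set are finite, asymptotic unitarity holds exactly when $0$ is a regular value. When it fails, we find the order of growth of the number of exceptional states.
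\end{abstract}

\section{Introduction}

Let $M$ be a compact K\"ahler manifold with a prequantum line bundle $\ell$ and a Hamiltonian action of a compact group $G$. Guillemin and Sternberg \cite{GS} identified the invariant holomorphic sections of $\ell^{\otimes k}$ with the holomorphic sections of a line bundle over the symplectic quotient $M\red G$. Their identification usually distorts inner products, and the distortion persists as $\hbar=1/k$ tends to zero. Hall and Kirwin \cite{HK} showed that half-forms remove it: the corrected map $B_k$ satisfies $\|B_k^*B_k-I\|\to0$, provided that $G$ acts freely on the zero-set of the moment map.

Many quotients of interest, such as polygon spaces and the phase spaces of lattice gauge theories, do not meet this condition. At a singular point the orbits collapse, and Laplace's method, on which the proof in \cite{HK} rests, is no longer uniform. States concentrated within distance $\sqrt\hbar$ of such a point see a cone in place of a manifold. In this paper we compute how $B_k$ acts on these states, and we classify the cones that produce no distortion.

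\subsection{Main results}

Let $M$ be connected, of complex dimension $n$, with K\"ahler form $\omega$, complex structure $J$ and Riemannian metric $B$. The Hermitian holomorphic line bundle $\ell$ has curvature $-i\omega$. Let $G$ be a connected compact Lie group of automorphisms of these data, with moment map $\Phi$ and zero-set $Z=\Phi^{-1}(0)$. As in \cite{HK}, we fix a square root $\sqrt K$ of the canonical bundle to which the action lifts. We put $L_k=\ell^{\otimes k}\otimes\sqrt K$ and write $\cH_k^G$ for the space of its invariant holomorphic sections.

For $x\in Z$, the \textbf{symplectic slice} $V_x$ is the orthogonal complement of $\fg\cdot x\oplus J\fg\cdot x$ in $T_xM$. It is a unitary representation of the stabilizer $G_x$. We call $x$ \textbf{clean} if the identity component $G_x^0$ acts trivially on $V_x$. In place of the regularity assumptions of \cite{HK}, we assume only that
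\[
\text{\emph{$Z$ contains at least one clean point,}}
\]
and we let $d$ be the dimension of its orbit. This holds, for instance, if a single point of $Z$ has finite stabilizer. The assumption says that $M\red G$ has dimension $n$ minus the dimension of a generic orbit in $Z$. It is therefore what is needed to define $B_k$ at all, by contracting half-forms with the orbit directions.

We recall that definition in Section \ref{sec:map}. The inner product downstairs is the half-form inner product on the open stratum of $M\red G$, and we regard $B_k$ as a map onto its image $\widehat\cH_k$. For large $k$ this image consists of all the holomorphic sections over $M\red G$. For a smooth invariant function $f$ on $M$, let $T_f$ and $\widehat T_f$ be the Toeplitz operators on $\cH_k^G$ and $\widehat\cH_k$ whose symbols are $f$ and the function it induces on $M\red G$.

\begin{theorem}\label{thm:bounds}
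There is a constant $C$ such that
\[
C^{-1}\|r\|\le\|B_kr\|\le C\|r\|\qquad\text{for all }k\ge1\text{ and }r\in\cH_k^G .
\]
Moreover, $\|\widehat T_f-B_kT_fB_k^{-1}\|=O(k^{-1/2})$ for each $f\in C^\infty(M)^G$.
\end{theorem}

To describe the finer behavior, choose $N_0\ge1$ such that $G_x$ acts trivially on $\ell_x^{\otimes N_0}$ for all $x\in Z$. This is possible because $G_x^0$ acts trivially on $\ell_x$. The character $\chi_x$ of $G_x$ on the fiber of $L_k$ then depends only on $k$ modulo $N_0$. We call $k$ \textbf{admissible} if $\chi_x$ is trivial for generic $x\in Z$. Otherwise $\cH_k^G=0$. \emph{From now on, $k$ tends to infinity in a fixed admissible residue class.} If $G$ acts freely at some point of $Z$, all classes are admissible.

Given $x\in Z$, write $H=G_x$, $V=V_x$, $\chi=\chi_x$ and $b=d-\dim G\cdot x$. The zero-set of the linear moment map,
\[
Z_V=\{v\in V:\langle\eta v,v\rangle=0\text{ for all }\eta\in\fh\},
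\]
is a cone of real codimension $b$. Let $\cF_x$ be the Hilbert space of entire functions on $V$ such that $f(hv)=\chi(h)f(v)$ for $h\in H$ and $\|f\|^2:=\int_V|f|^2e^{-|v|^2/2}<\infty$. The \textbf{model operator} $Q_x$ on $\cF_x$ is defined by
\begin{equation}\label{eq:model}
\langle f,Q_xf\rangle=\pi^{b/2}\int_{Z_V}|f|^2e^{-|v|^2/2}.
\end{equation}
Integrals over zero-sets are always taken with respect to Hausdorff measure. Only finitely many models occur, up to isomorphism.

\begin{theorem}\label{thm:spectrum}
The spectrum of $B_k^*B_k$ converges in the Hausdorff metric to
\[
\Sigma=\bigcup_{x\in Z}\spec Q_x ,
\]
which is a compact subset of $(0,\infty)$ containing $1$.
\end{theorem}

We say that a unitary representation $V$ of a compact group $H$ has \textbf{adjoint type} if, as a representation of the image $\bar H$ of $H^0$ in $U(V)$, it is the sum of $\bar\fh_\C$ and a trivial representation. The group $\bar H$ is then semisimple or trivial. Our principal result is the following.

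\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\|B_k^*B_k-I\|\to0$.
\item[(b)] There are constants $c_k$ with $\|B_k^*B_k-c_kI\|\to0$.
\item[(c)] $Q_x=I$ for every $x\in Z$.
\item[(d)] $V_x$ has adjoint type for every $x\in Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:regular}
If some point of $Z$ has finite stabilizer, then $B_k$ is asymptotically unitary if and only if $0$ is a regular value of $\Phi$.
\end{corollary}

When unitarity fails, it fails on a small part of the Hilbert space. Let $n_k(\epsilon)$ be the number of eigenvalues $\lambda$ of $B_k^*B_k$, counted with multiplicity, for which $|\lambda-1|\ge\epsilon$.

\begin{theorem}\label{thm:count}
Suppose that (d) fails, and let $s$ be the largest complex dimension of a stratum of $M\red G$ along which $V_x$ does not have adjoint type. For every sufficiently small $\epsilon>0$ there is $C_\epsilon$ such that
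\[
C_\epsilon^{-1}k^s\le n_k(\epsilon)\le C_\epsilon k^s\qquad\text{for all large }k .
\]
\end{theorem}

Here $s<n-d=\dim_\C M\red G$.

\subsection{Prior results}

The volume of the orbits was recognized as the obstruction to unitarity without half-forms by Charles \cite{Ch}, Paoletti \cite{Pa}, Ma and Zhang \cite{MZ}, and in \cite{HK}, where the earlier work of Flude is also described. Kirwin \cite{Kw} computed the higher-order corrections. All of these works concern regular values.

For singular quotients, the vector space isomorphism is due to Sjamaar \cite{Sj}; see also Teleman \cite{Te}. Li \cite{Li} extended $B_k$ to stratified quotients and announced asymptotic unitarity with no regularity assumption. She considers two inner products, one given by the open stratum and one by a sum over all strata. We use the first. For that inner product, Corollary \ref{cor:regular} shows that the conclusion cannot hold in operator norm in this generality, and Section \ref{sec:examples} gives a counterexample that can be checked by hand. We make no claim about the second inner product.

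Galasso \cite{Ga} recently obtained the scaling limit of the equivariant Szeg\H{o} kernel at a fixed singular point, in terms of the stabilizer and the symplectic slice. He applies it to the failure of unitarity of the Guillemin--Sternberg map near singular strata and to counting sections near a singular orbit. Our models live on the same slices. For operator norms, however, we need the limits along all sequences of base points, including those that approach several strata at different rates.

Hall \cite[Open Problem 9]{Ha} asked for general conditions under which quantization commutes unitarily with reduction. Hall and Lewis \cite{HL}, building on \cite{FMN}, proved unitarity up to a constant for the adjoint action on $T^*G$, and noted that no general criterion was known. The linear version of their identity is classical; it goes back to Ginibre \cite{Gi} for unitary groups (see also \cite{Mi}). Thus the implication (d)$\Rightarrow$(c) is essentially known. To our knowledge the converse is new, as are Theorems \ref{thm:bounds}, \ref{thm:spectrum} and \ref{thm:count} for singular quotients. Theorem \ref{thm:main} answers the semiclassical form of Hall's question with half-forms, and Theorem \ref{thm:linear} answers the exact form for linear actions at level zero.

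Two of our methods come from elsewhere. The localization in Section \ref{sec:local} is adapted from the theory of limit operators, in particular from Lindner and Seidel \cite{LS}. The use of monodromy to restrict algebraic volume functions, in Section \ref{sec:linear}, follows the work of Arnold and Vassiliev on Newton's lemma \cite{Va}. A link between weights in cohomology and the rank of a generic stabilizer also appears in the work of Denef and Gyoja \cite{DG}.

\section{Preliminaries}

In this section we collect the facts we need about singular zero-sets, express $\|B_kr\|$ as an integral over $Z$, and relate the models to projective spaces.

\subsection{Singular K\"ahler reduction}

Let $x\in Z$, let $H=G_x$ and $V=V_x$, and let $\fm=\fh^\perp\subset\fg$. By the Marle--Guillemin--Sternberg normal form \cite{SL}, a neighborhood of $G\cdot x$ is equivariantly diffeomorphic to a neighborhood of the zero section in $G\times_H(\fm^*\times V)$, in such a way that $Z$ corresponds to $G\times_HZ_V$. The quotient $Z/G$ has finitely many strata, along each of which the triple $(G_x,V_x,\chi_x)$ is constant up to isomorphism. One stratum is open, connected and dense \cite{SL}. Since the clean points form an open subset of $Z$, our assumption implies:
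\begin{itemize}
\item[(A)] $Z$ is nonempty, the clean points are dense in $Z$, and their orbits all have the same dimension $d$.
\end{itemize}

An induction will lead us to a slightly \textbf{more general setting}. There $G$ may be disconnected, $\sqrt K$ is replaced by any equivariant Hermitian holomorphic line bundle, and (A) is assumed.

\begin{lemma}\label{lem:basic}
Assume (A).
\begin{enumerate}
\item[(a)] Orbits in $Z$ have dimension at most $d$. A point $x\in Z$ is clean if and only if $\dim G\cdot x=d$, and also if and only if $Z$ is near $x$ a submanifold of codimension $\dim G\cdot x$.
\item[(b)] For $x\in Z$, the action of $G_x$ on $V_x$ satisfies (A) with $b$ in place of $d$. So does the action on $\mathbb P(V_x)$ if $V_x\ne0$.
\item[(c)] For $(2n-d)$-dimensional Hausdorff measure, the non-clean points of $Z$ form a null set, and the part of $Z$ in any ball of radius $\rho$ has measure at most $C\rho^{2n-d}$.
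\item[(d)] A holomorphic section that vanishes on a nonempty open subset of $Z$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By the normal form, $Z$ is a submanifold of codimension $\dim G\cdot x$ near $x$ exactly when $Z_V=V$, that is, when $x$ is clean. This criterion passes from $G\times_HZ_V$ to the cone $Z_V$, which proves (b) for $V$. If $V\neq0$, then $Z_V\ne\{0\}$, since otherwise $0$ would be clean and $Z_V=V$. For nonzero $v\in Z_V$ we have $\fh v\perp\C v$, so $H\cdot v$ and $H\cdot[v]$ have the same dimension. This gives (b) for $\mathbb P(V)$.

Orbit dimension is lower semicontinuous, so it is at most $d$ on $Z$. If it equals $d$ at $x$, then $b=0$, so $Z_V$ has interior points and equals $V$. This completes (a).

Locally, $Z$ is diffeomorphic to a real algebraic set of dimension $2n-d$, whose non-clean part is semialgebraic of lower dimension. The volume bound for algebraic sets \cite[Chap.~5]{YC} gives (c). At a clean point $TZ+JTZ=TM$, which gives (d).
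\end{proof}

\subsection{The modified Guillemin--Sternberg map}\label{sec:map}

Let $x$ lie over the open stratum $X^\circ$ of $M\red G$. Then $G_x$ acts trivially on $V_x$, and $V_x$ is the tangent space of $X^\circ$. For admissible $k$, the bundle $L_k$ descends to a holomorphic line bundle $\widehat L_k$ over $X^\circ$. The map $B_k$ restricts an invariant section to $Z$ and passes to the quotient.

Choose a basis of $\fg/\fg_x$ of unit volume for the invariant probability measure on $G/G_x$. Contraction with the corresponding $d$ vector fields identifies $K_x$, up to sign, with the fiber of the canonical bundle of $X^\circ$. This identification is holomorphic by the slice theorem of \cite{Sj}. Locally, therefore, $\widehat L_k$ is the half-form corrected prequantum bundle of $X^\circ$, and we give it the half-form metric. The sign ambiguity, which also occurs in \cite{HL}, does not affect the metric. Because $\fg\cdot x$ is isotropic, contraction multiplies norms by $2^{-d/2}\vol(G\cdot x)$. Thus, exactly as in \cite{HK},
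\[
|B_kr|^2([x])=2^{-d/2}\vol(G\cdot x)\,|r|^2(x).
\]
We use the normalizations of \cite{HK}, namely
\[
\|r\|^2=(k/2\pi)^{n/2}\int_M|r|^2,\qquad
\|B_kr\|^2=(k/2\pi)^{(n-d)/2}\int_{X^\circ}|B_kr|^2 .
\]
The projection onto $X^\circ$ is a Riemannian submersion, and its domain has full measure in $Z$. Hence $Q_k:=B_k^*B_k$ satisfies
\begin{equation}\label{eq:Qk}
\frac{\langle r,Q_kr\rangle}{\langle r,r\rangle}
=\Big(\frac\pi k\Big)^{d/2}\,\frac{\int_Z|r|^2}{\int_M|r|^2}.
\end{equation}
In the more general setting we take (\ref{eq:Qk}) as the definition of $Q_k$. By Lemma \ref{lem:basic}(d), $Q_k$ is positive definite.

For large $k$, every section over $M\red G$ of the sheaf of invariant holomorphic sections of $L_k$ comes from $\cH_k^G$; see \cite{Li,Te}. This identifies $\widehat\cH_k$, but it is not used below.

\subsection{The linear models}

The form (\ref{eq:model}) is bounded, by the volume bound for $Z_V$ and the mean value inequality. It is invariant under scalar rotations, so $Q_x$ preserves the degree of homogeneous polynomials.

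Let $p=\dim_\C V\geq 1$. The homogeneous elements of $\cF_x$ of degree $m$ are the invariant sections of a twist of $\mathcal O(m)$ by $\chi$ over $\mathbb P(V)$. Let $Q_m^{\mathbb P(V)}$ be the operator (\ref{eq:Qk}) for this bundle. Integration in polar coordinates gives
\begin{equation}\label{eq:cone}
Q_x\big|_{\text{degree }m}=\frac{m^{b/2}\,\Gamma(m+p-b/2)}{\Gamma(m+p)}\;Q_m^{\mathbb P(V)}\qquad(m\ge1).
\end{equation}
Here we use that the K\"ahler metric of $\mathcal O(1)$ is twice the quotient metric of the unit sphere. The scalar factor in (\ref{eq:cone}) tends to $1$.

If $k$ is admissible, then $\cF_x\ne0$. Indeed, the normal form provides $v\in Z_V$ such that $\chi$ is trivial on $H_v$. The orbit $H_\C\cdot v$ is closed with stabilizer $(H_v)_\C$ \cite{KN,Sj}, so the function $gv\mapsto\chi(g)$ extends to a polynomial on $V$. Averaging over $H$ gives a nonzero element of $\cF_x$. At a clean point $b=0$ and $Q_x=I$.

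Finally, for the half-form bundle we have
\begin{equation}\label{eq:chi}
\chi(h)^2=(\det\nolimits_Vh)^{-1}\qquad(h\in H^0),
\end{equation}
because $H^0$ acts trivially on $\ell_x$ and on the determinant of $\fm_\C$.

\section{Localization near an orbit}\label{sec:local}

In this section we show that, at distances of order $k^{-1/2}$ from any sequence of orbits, either invariant holomorphic sections are negligible or $Q_k$ converges to a model operator. We work in the more general setting.

Give $M$ the metric $kB$, with distance $\dist_k$ and volume $v_k$. Balls and $L^2$ norms refer to this metric, and $U_R(x)$ is the $R$-neighborhood of $G\cdot x$. These metric spaces are uniformly doubling. Let $\mu_k$ be $\pi^{d/2}$ times Hausdorff measure on $Z$ for $kB$. Then the ratio (\ref{eq:Qk}) is $\int|r|^2d\mu_k\big/\int|r|^2dv_k$, and
\begin{equation}\label{eq:ahlfors}
\mu_k(B(x,\rho))\le C\rho^{2n-d},\qquad v_k(B(x,\rho))\le C\rho^{2n}.
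\end{equation}

We use two facts about the orthogonal projection $P_k$ onto all holomorphic sections of $L_k$. First \cite[Theorem 1]{MM2},
\begin{equation}\label{eq:decay}
|P_k(x,y)|\le Ce^{-c\dist_k(x,y)}.
\end{equation}
Second \cite[Theorem 4.2.1]{MM1}, in normal coordinates and the radially parallel trivialization centered at arbitrary points $y_k$, the kernel converges locally uniformly to
\begin{equation}\label{eq:fock}
P(z,w)=(2\pi)^{-n}\exp\big(\tfrac12z\cdot\bar w-\tfrac14|z|^2-\tfrac14|w|^2\big).
\end{equation}

Extend $Q_k$ to all $L^2$ sections by the kernel $\int P_k(x,z)P_k(z,y)\,d\mu_k(z)$. This operator commutes with $G$ and satisfies $Q_k=P_kQ_kP_k$. Its kernel obeys a bound of the form (\ref{eq:decay}), by (\ref{eq:ahlfors}). We study operators
\[
A_k=c_0+c_1P_k+c_2Q_k\qquad(c_j\in\R\text{ fixed})
\]
on invariant $L^2$ sections. By Schur's test they are uniformly bounded. By the same test, cutting off their kernels continuously at distance $\rho$ changes them by $O(e^{-c\rho})$ in norm.

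We next describe the limit of $A_k$ at a point $y\in Z$ with model $(H,V,\chi)$. Write $T_yM=\fm_\C\oplus V$, where $\fm$ is the tangent space of the orbit, and put $\cN=i\fm\oplus V$. Define $Q$ from $P$ as above, using the measure $\mu$ equal to $\pi^{d/2}$ times Hausdorff measure on $\fm\times Z_V$. We let $P$ and $Q$ act on the functions $u$ that transform by $\chi$ under $H$ and satisfy
\[
u(t+it',v)=e^{it\cdot t'/2}u(it',v)\qquad(t,t'\in\fm).
\]
This is the condition of invariance under the lifted translations by $\fm$. We use the norm of $L^2(\cN)$, and we call the resulting Hilbert space $\mathcal L_y$.

Both kernels are products of a kernel on $\fm_\C$ and a kernel on $V$. A Gaussian integral shows that on the first factor both operators are the orthogonal projection onto $e^{-|t'|^2/2}$. Hence $P$ is the orthogonal projection of $\mathcal L_y$ onto a copy of $\cF_y$, and $Q=Q_y\oplus0$. We put $A_y=c_0+c_1P+c_2Q$.

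Fix a bi-invariant Riemannian metric on $G$, and truncate its distance at $1$. Set
\[
\sigma(y)=\inf_{g\notin G_y}\frac{\dist(gy,y)}{\dist(g,G_y)},\qquad\sigma_k(y)=\sqrt k\,\sigma(y),
\]
with $\sigma(y)=\infty$ if $G_y=G$. By the slice theorem, $\sigma(y)>0$. We call a sequence $y_k\in Z$ \textbf{well placed} if $\sigma_k(y_k)\to\infty$ and all $y_k$ have the same stabilizer and the same model. Constant sequences in $Z$ are well placed. The main results of this section are as follows.

\begin{proposition}\label{prop:dichotomy}
Every sequence $x_k\in M$ has a subsequence with one of the following properties.
\begin{enumerate}
\item[(i)] For each $R$, we have $\|P_ku\|=o(\|u\|)$ uniformly over invariant sections $u$ supported in $U_R(x_k)$.
\item[(ii)] There is a well placed sequence $y_k$ with $\dist_k(y_k,G\cdot x_k)$ bounded.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:transfer}
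Let $y_k$ be well placed, with the same model as $y$, and let $R>0$. For large $k$ there is a linear bijection $I_k$ from the elements of $\mathcal L_y$ supported in the $R$-ball $\cN_R\subset\cN$ onto the invariant $L^2$ sections supported in $U_R(y_k)$, such that
\[
\|I_ku\|-\|u\|\to0,\qquad\|A_kI_ku\|-\|A_yu\|\to0
\]
uniformly for $\|u\|\le1$.
\end{proposition}

\subsection{Choice of base points}

\begin{lemma}\label{lem:separate}
Let a compact Lie group $G$ act isometrically on a Riemannian manifold. Let $x_j\to x$, and let $\epsilon_j>0$ tend to $0$. Along a subsequence there are points $y_j$ with $\dist(y_j,G\cdot x_j)=O(\epsilon_j)$ and $\sigma(y_j)/\epsilon_j\to\infty$.
\end{lemma}

\begin{proof}
We use induction on the dimension of $H=G_x$ and then on its number of components. The statement is unchanged by equivariant bi-Lipschitz maps. We may therefore work in $G\times_HW$, with $W$ an orthogonal representation, and assume that $x_j=[1,w_j^0+w_j']$ with $w_j^0\in W^H$ and $w_j'\perp W^H$ both tending to $0$.

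For small $\xi\in\fh^\perp$, small $w$, and $h\in H$, the distance from $[e^\xi,hw]$ to $[1,w]$ is comparable to $|\xi|+|hw-w|$. Elements of $G$ away from $H$ move $[1,w]$ by a definite amount. Thus
\[
\sigma([1,w])\ge c\min\{1,\sigma_H(w)\},
\]
where $\sigma_H$ refers to the action on $W$.

If $|w_j'|=O(\epsilon_j)$ along a subsequence, take $y_j=[1,w_j^0]$. Otherwise put $s_j=|w_j'|$. We may assume that $\epsilon_j/s_j\to0$ and that $w_j'/s_j$ converges. The limit is a unit vector orthogonal to $W^H$, so its stabilizer is a proper subgroup of $H$. The induction hypothesis, applied to $w_j'/s_j$ and $\epsilon_j/s_j$, yields points $w_j''$. Since $\sigma_H(w_j^0+s_jw_j'')=s_j\sigma_H(w_j'')$, the points $y_j=[1,w_j^0+s_jw_j'']$ have the required properties.
\end{proof}

Now let $y_k\in M$ have a common stabilizer $H$, and suppose that $\sigma_k(y_k)\to\infty$. After passing to a subsequence, we identify $T_{y_k}M$ with a fixed unitary $H$-module $\C^n$. We use normal coordinates and the radial trivialization, in which $H$ acts linearly.

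Write $X^\xi$ for the vector field of $\xi\in\fg$ and $\phi_\xi=\langle\Phi,\xi\rangle$. Choose $H$-equivariant maps $\iota_k:\fm\to\fm$ for which $t\mapsto X^{\iota_kt}(y_k)$ is an isometry. We may assume that these isometries converge to some $j:\fm\to\C^n$. We have $\|\iota_k\|\le1/\sigma_k(y_k)\to0$, and the derivatives of $X^\xi$ in our coordinates are $O(|\xi|)$. Therefore $X^{\iota_kt}$ converges to the constant field $jt$.

Define $H$-equivariant maps $F_k$ with values in $\fg^*$ by
\[
F_k(z)(t+\eta)=k\phi_{\iota_kt+\eta}(z)\qquad(t\in\fm,\ \eta\in\fh).
\]
Their zero-set is $Z$. Since $d\phi_\xi=\omega(X^\xi,\cdot)$, we have, with $\omega_0$ the standard symplectic form,
\begin{equation}\label{eq:Flimit}
F_k-F_k(0)\to F\ \text{ in }C^\infty_{\rm loc},\qquad
F(z)(t+\eta)=\omega_0(jt,z)+\tfrac12\omega_0(\eta z,z).
\end{equation}
We also note that there is $\delta>0$ such that
\begin{equation}\label{eq:speed}
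\dist_k(e^\xi y,y)\ge\tfrac12|X^\xi(y)|\qquad(y\in M,\ |\xi|\le\delta).
\end{equation}
Indeed, the curve $e^{s\xi}y$ has constant speed, and its acceleration is $O(|\xi|)$ times its speed.

\begin{lemma}\label{lem:zeros}
Suppose that $F_k(0)\to F_0$ and that $F_k(0)$ vanishes on $\fh$. Let $z$ be a zero of $F+F_0$, fixed by a closed subgroup $S\subset H$. Suppose that the image of $dF(z)$ is the annihilator $\mathfrak s^\circ$ of the Lie algebra of $S$. Then there are $S$-fixed points $z_k\in Z$ with $z_k\to z$.
\end{lemma}

\begin{proof}
On $(\C^n)^S$ the $\mathfrak s$-components of $F_k$ are constant, hence zero. So $F_k$ maps $(\C^n)^S$ into $(\mathfrak s^\circ)^S$. By averaging over $S$, the map $dF(z):(\C^n)^S\to(\mathfrak s^\circ)^S$ is onto. The claim follows from (\ref{eq:Flimit}) and the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
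By Lemma \ref{lem:separate} and the finiteness of the set of orbit types, we can find $y_k$ as above, at bounded distance from $G\cdot x_k$.

Suppose first that $|F_k(0)|\to\infty$ along a subsequence. Then there are $\xi_k\to0$ in $\fg$ such that $k\phi_{\xi_k}\to1$ and $X^{\xi_k}\to0$ locally uniformly. A section $r\in\cH_k^G$ satisfies
\[
\nabla_{X^\xi}r-ik\phi_\xi r=O(|\xi|)r,
\]
so $|r|\le o(1)|\nabla r|$ on $B(y_k,R)$. The interior estimates for holomorphic sections give
\[
\int_{B(y_k,R)}|r|^2\le o(1)\int_{B(y_k,R+1)}|r|^2 .
\]
Translate this inequality to the points of a maximal $1$-separated subset of $G\cdot y_k$ and sum. By bounded overlap, $\int_{U_{R-1}(y_k)}|r|^2=o(\|r\|^2)$. Property (i) follows by duality.

Suppose next that $F_k(0)\to F_0$. The restriction $\Phi|_\fh$ is locally constant on the fixed set $M^H$, so it takes finitely many values there. Hence $F_k(0)$ vanishes on $\fh$ for large $k$. On $(\C^n)^H$, the map $F+F_0$ is affine and onto $(\fh^\circ)^H$, so it has a zero. Lemma \ref{lem:zeros} with $S=H$ gives $H$-fixed points $z_k\in Z$ at bounded distance from $y_k$.

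If $\dist(g,H)\ge\delta$, then $\dist_k(gz_k,z_k)\ge\delta\sigma_k(y_k)-C$. If $g=e^\xi h$ with $\xi\in\fm$ and $|\xi|=\dist(g,H)<\delta$, then (\ref{eq:speed}) gives
\[
\dist_k(gz_k,z_k)\ge\tfrac12(\sigma_k(y_k)-C)|\xi| .
\]
Thus $z_k$ has stabilizer $H$ for large $k$, and $\sigma_k(z_k)\to\infty$. A subsequence of $z_k$ is well placed.
\end{proof}

\subsection{Convergence to the model}

Let $y_k$ be well placed. The orbits are now isotropic, so we can choose the frames with $\C^n=\fm_\C\oplus V$ and $X^{\iota_kt}(y_k)=t$. Then $F_k(0)=0$, and the zero-set of $F$ is $\fm\times Z_V$. By (\ref{eq:Flimit}), the action of $e^{\iota_kt}$ on $L_k$ converges in $C^\infty_{\rm loc}$ to the lifted translation by $t$.

\begin{lemma}\label{lem:measures}
In these coordinates, $\mu_k\to\mu$ against continuous functions of compact support.
\end{lemma}

\begin{proof}
Away from $\fm\times Z_V$, the maps $F_k$ eventually have no zeros. A compact subset of the non-clean part of $\fm\times Z_V$ is a null set, so it is covered by finitely many open balls with $\sum\rho_i^{2n-d}$ as small as we please. By (\ref{eq:ahlfors}), their union has uniformly small measure. It remains to treat a neighborhood of $z=(t,v)$ with $v$ clean. Applying $e^{-\iota_kt}$, we may take $t=0$.

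The image of $dF(z)$ is $\fh_v^\circ$, which has dimension $d$. Choose $d$ components of $F$ with independent differentials at $z$. In a small box about $z$, their zero-set agrees with $\fm\times Z_V$, since both are manifolds of codimension $d$. The zero-set $Z_k'$ of the same components of $F_k$ is a connected graph converging smoothly to this manifold.

Within the box, $Z$ is a closed subset of $Z_k'$. It is nonempty by Lemma \ref{lem:zeros} with $S=H_v$. At each of its points $dF_k$ has rank at least $d$, so the orbit has dimension at least $d$. By Lemma \ref{lem:basic}(a), $Z$ is there a manifold of codimension $d$, and so it is open in $Z_k'$. Thus $Z=Z_k'$ in the box, and the measures converge there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Suppose that $\dist_k(gy_k,y_k)\le C$. Then $\dist(g,H)\to0$, and (\ref{eq:speed}) shows that $g=e^{\iota_kt}h$ with $h\in H$ and $|t|\le2C$. Also, the maps
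\[
\fm\times\cN\to\C^n,\qquad(t,w)\mapsto e^{\iota_kt}w
\]
converge in $C^\infty_{\rm loc}$ to $(t,w)\mapsto t+w$. These two facts show that, for each fixed $R$ and large $k$, the natural map $G\times_H\cN_R\to U_R(y_k)$ is a diffeomorphism. Its Jacobian is $G$-invariant, so it can be computed along $\cN_R$, where it tends to $1$ uniformly.

Let $I_ku$ be the invariant section whose restriction to $\cN_R$ is $u$ divided by the square root of the volume of $G\cdot y_k$ in the metric $kB$. The assertion about $\|I_ku\|$ follows.

By (\ref{eq:ahlfors})--(\ref{eq:fock}) and Lemma \ref{lem:measures}, the kernels of $P_k$ and $Q_k$ converge locally uniformly to those of $P$ and $Q$. Cut off all four kernels at distance $\rho$. This changes $A_k$ and $A_y$ by $O(e^{-c\rho})$ in norm. The truncated operators send the sections under consideration to sections supported in $U_{R+\rho}(y_k)$ and $\cN_{R+\rho}$, respectively.

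On the slice, the truncated $c_1P_k+c_2Q_k$ is an integral operator from $\cN_R$ to $\cN_{R+\rho}$. Its kernel at $(w,w')$ is the integral over $t$, in a fixed ball, of the truncated kernel at $(w,e^{\iota_kt}w')$, multiplied by the Jacobian and by the action of $e^{\iota_kt}$ on the fiber. This converges uniformly to the corresponding kernel for the model. Let $k\to\infty$ and then $\rho\to\infty$.
\end{proof}

\section{Asymptotics}

We now assemble the local results to prove Theorems \ref{thm:bounds} and \ref{thm:spectrum}. We then deduce the remaining theorems from the classification in Section \ref{sec:linear}.

\begin{lemma}\label{lem:partition}
For each $k$ and $R\ge1$ there are invariant functions $\theta_j$ with $\sum\theta_j^2=1$, each supported in a set $U_{2R}(x_j)$, such that
\[
\Big|\Big(\sum_j\|A_k\theta_ju\|^2\Big)^{1/2}-\|A_ku\|\Big|\le\frac CR\|u\| .
\]
The constant $C$ does not depend on $k$ or $R$.
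\end{lemma}

\begin{proof}
Choose a maximal $R$-separated family of orbits. Take cutoff functions of the distances to these orbits, and normalize them so that their squares sum to $1$. By the doubling property their supports have bounded overlap, so
\[
\sum_j|\theta_j(x)-\theta_j(y)|^2\le C\dist_k(x,y)^2/R^2 .
\]
Minkowski's inequality and Schur's test give $\sum\|[A_k,\theta_j]u\|^2\le CR^{-2}\|u\|^2$. The lemma follows, since $\sum\|\theta_jA_ku\|^2=\|A_ku\|^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bounds} and \ref{thm:spectrum}]
We first prove the convergence of spectra in the more general setting. Fix $\lambda\in\R$, and take $A_k=1-(\lambda+1)P_k+Q_k$. This operator is $Q_k-\lambda$ on $\cH_k^G$ and the identity on the invariant sections orthogonal to $\cH_k^G$. Write $\nu(A)=\min\{1,\inf_{\|u\|=1}\|Au\|\}$. Then
\[
\nu(A_k)=\min\{1,\dist(\lambda,\spec Q_k|_{\cH_k^G})\},\qquad
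\nu_\infty:=\min_y\nu(A_y)=\min\{1,\dist(\lambda,\Sigma)\}.
\]
Proposition \ref{prop:transfer} for constant sequences gives $\limsup\nu(A_k)\le\nu_\infty$.

For the reverse inequality, suppose that $\nu(A_k)\to\nu<1$ along a subsequence, and fix $R$. By Lemma \ref{lem:partition} there are invariant unit vectors $u_k$, supported in sets $U_{2R}(x_k)$, with $\|A_ku_k\|\le\nu+C/R+o(1)$. Apply Proposition \ref{prop:dichotomy}. In case (i), $\|A_ku_k\|\to1$. In case (ii), Proposition \ref{prop:transfer} gives $\liminf\|A_ku_k\|\ge\nu_\infty$. In both cases $\nu_\infty\le\nu+C/R$, and $R$ is arbitrary.

Thus $\nu(A_k)\to\nu_\infty$ for each $\lambda$. These functions of $\lambda$ are $1$-Lipschitz, and the spectra lie in a fixed compact interval. This proves convergence in the Hausdorff metric. (If $\Sigma$ is empty, it shows that $\cH_k^G=0$ for large $k$.)

Next we prove, by induction on $n$ in the more general setting, that $Q_k\ge c>0$ on $\cH_k^G$ for all $k$. This is clear for $n=0$. Let $x\in Z$. If $V_x=0$, then $Q_x=I$. Otherwise $\mathbb P(V_x)$ has dimension less than $n$ and satisfies (A). The induction hypothesis and (\ref{eq:cone}) then show that $Q_x$ is bounded below; in degree zero it is clearly positive. Hence $0\notin\Sigma$ for each of the finitely many residue classes. Convergence of the spectra gives the lower bound for large $k$, and Lemma \ref{lem:basic}(d) gives it for the remaining $k$. The upper bound was noted in Section \ref{sec:local}, and $1\in\Sigma$ because of the clean points.

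Finally, orthogonal projection onto $\widehat\cH_k$ does not increase norms, so
\[
\|\widehat T_fB_kr-B_kT_fr\|\le\|fr-P_k(fr)\|_{L^2(\mu_k)}=\|[f,P_k]r\|_{L^2(\mu_k)} .
\]
The kernel of $[f,P_k]$ is bounded by $Ck^{-1/2}e^{-c\dist_k}$. By Schur's test and (\ref{eq:ahlfors}), the right side is $O(k^{-1/2})\|r\|$. Now use the bound on $B_k^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:regular}]
By Theorem \ref{thm:spectrum}, each of (a), (b) and (c) says that $\Sigma=\{1\}$. The equivalence of (c) and (d) is Theorem \ref{thm:linear} below, which applies by Lemma \ref{lem:basic}(b) and (\ref{eq:chi}).

If $0$ is a regular value, all stabilizers in $Z$ are finite and (d) holds. Conversely, if $V_x$ has adjoint type, then every point of $Z_{V_x}$ is fixed by a maximal torus of $G_x^0$, as we recall in Section \ref{sec:linear}. When the points with finite stabilizer are dense in $Z$, this forces $G_x^0$ to be trivial.
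\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $Z_*$ be the set of $x\in Z$ with $Q_x\ne I$. By Theorem \ref{thm:linear}, it is the set where $V_x$ does not have adjoint type.

We begin with the upper bound. Take $A_k=Q_k-P_k$, and choose $R$ so that the error in Lemma \ref{lem:partition} is at most $\epsilon/4$. There is $R'$ with the following property for all large $k$: if $\dist_k(x,Z_*)\ge R'$, then $A_k$ has norm at most $\epsilon/4$ on the invariant sections supported in $U_{2R}(x)$. If not, we could apply Propositions \ref{prop:dichotomy} and \ref{prop:transfer} to a sequence of counterexamples with $\dist_k(x_k,Z_*)\to\infty$. This would give a contradiction, since $A_y=0$ for $y\in Z\setminus Z_*$.

Let $U$ be the $(R'+2R)$-neighborhood of $Z_*$. We obtain
\[
\|(Q_k-I)r\|\le\tfrac\epsilon2\|r\|+C\|r\|_{L^2(U)}\qquad(r\in\cH_k^G).
\]
Apply this to orthonormal eigenvectors and sum. If $P_k^G$ is the projection onto $\cH_k^G$, the result is
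\begin{equation}\label{eq:trace}
n_k(\epsilon)\le C_\epsilon\int_UP_k^G(x,x)\,dv_k(x).
\end{equation}

Each tube $U_\rho(y)$ contributes at most $C_\rho$ to this integral. To see this, let $l$ be the size of a maximal $1$-separated subset of $G\cdot y$, so that $v_k(U_\rho(y))\le C_\rho l$. For the invariant probability measure on the orbit, each open ball of radius $1/2$ centered on the orbit has mass at most $1/l$. By (\ref{eq:decay}) and the doubling property, for $x\in U_\rho(y)$,
\[
P_k^G(x,x)\le C_\rho\int_Ge^{-c\dist_k(gy,y)}dg\le C_\rho'/l .
\]

In each of finitely many normal form charts, $Z_*$ has the form $G\times_HY$ with $Y$ bounded and semialgebraic. A semialgebraic set of orbit representatives for $Y$ has dimension at most $2s$. It is therefore covered by $O(k^s)$ balls of Euclidean radius $k^{-1/2}$ \cite[Chap.~5]{YC}. So $U$ is covered by $O(k^s)$ tubes of a fixed radius, and (\ref{eq:trace}) gives the upper bound.

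For the lower bound, take $x\in Z_*$ over a stratum of dimension $s$, and take $\lambda\in\spec Q_x$ with $\lambda\ne1$. Suppose that $\epsilon<|\lambda-1|$, and choose $\delta>0$ with $4\delta<\min\{1,|\lambda-1|-\epsilon\}$. Let $A_k=1-(\lambda+1)P_k+Q_k$. There is $u\in\mathcal L_x$, supported in some $\cN_R$, with $\|A_xu\|<\delta\|u\|$.

In the normal form at $x$, the points $y$ of a small ball in $V_x^{G_x}\cong\C^s$ have the same stabilizer and model as $x$, and $\sigma(y)$ is bounded below. Proposition \ref{prop:transfer} applies to every sequence of such points. For large $k$ it therefore gives, for all such $y$, nonzero sections $u_y$ supported in $U_R(y)$ with $\|A_ku_y\|\le2\delta\|u_y\|$.

Choose $\rho$ so that truncation at distance $\rho$ changes $A_k$ by at most $\delta$. We can select at least $ck^s$ of the points $y$ whose tubes $U_{R+\rho}(y)$ are disjoint. On the span of the corresponding $u_y$ we have $\|A_ku\|\le4\delta\|u\|$. By the min-max principle, $Q_k$ has at least $ck^s$ eigenvalues within $4\delta$ of $\lambda$.
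\end{proof}

\section{Exact unitarity in the linear models}\label{sec:linear}

In this section $V\cong\C^p$ is a unitary representation of a compact Lie group $H$, satisfying (A) with $b$ in place of $d$. We are given a character $\chi$ satisfying (\ref{eq:chi}), and we define $\cF$ and $Q$ as in (\ref{eq:model}). The Hermitian product of $V$ is linear in its first argument.

\begin{theorem}\label{thm:linear}
Suppose that $\cF\ne0$. Then $Q=I$ if and only if $V$ has adjoint type.
\end{theorem}

The case $b=0$ is trivial, so we assume $b\ge1$. Necessity is proved in three stages. We show that $Q=I$ forces Laplace's approximation to be exact on the complex orbits. A topological argument then shows that generic stabilizers have maximal rank. This leaves a short list of representations, which we treat by a direct calculation. We first dispose of sufficiency.

\begin{proof}[Proof of sufficiency]
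By (\ref{eq:chi}), the elements of $\cF$ are $H^0$-invariant. By Fubini's theorem we may assume that $V=\fh_\C$, with $H$ connected and semisimple. Let $T$ be a maximal torus and $\ft_\C\oplus\mathfrak n$ a Borel subalgebra, so that $\dim_\C\mathfrak n=b/2$. The closed complex orbits are the semisimple ones, and each meets $Z_V$ in one $H$-orbit. Thus $Z_V=H\cdot\ft_\C$.

The maps
\[
H\times_T(\ft_\C\oplus\mathfrak n)\to V,\qquad H/T\times\ft_\C\to Z_V
\]
are onto, and both have generic degree equal to the order of the Weyl group. The Jacobian of the second at $y$ is that of $\xi\mapsto[\xi,y]$ on $\fh/\ft$. The Jacobian of the first at $y+n$ is that of $\xi\mapsto[\xi,y+n]$ modulo the Borel subalgebra. By triangularity it does not depend on $n$. Projection modulo the Borel subalgebra scales the image of each root plane by $2^{-1/2}$, so the first Jacobian is $2^{-b/2}$ times the second.

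For invariant $f$ we have $f(y+n)=f(y)$, and $\int_{\mathfrak n}e^{-|n|^2/2}=(2\pi)^{b/2}$. Hence $\int_V|f|^2e^{-|z|^2/2}=\pi^{b/2}\int_{Z_V}|f|^2e^{-|z|^2/2}$.
\end{proof}

\subsection{Laplace's approximation}

From now on we assume that $Q=I$. Let $\bH$ be the complexification of $H^0$, let $\varpi:V\to V\red\bH$ be the quotient map, and fix a nonzero homogeneous $f_0\in\cF$. By (\ref{eq:chi}), the holomorphic volume form $f_0^2\,dz$ is $\bH$-invariant.

A clean point has a closed $\bH$-orbit, and its stabilizer acts on the slice through a finite group. By Luna's slice theorem \cite{Lu}, $\varpi$ is a submersion over the principal stratum of the quotient, and its fibers there are single closed orbits. Let $V^\circ$ be the part of this open set where $f_0\ne0$, and put $Z^\circ=Z_V\cap V^\circ$. This is a real analytic manifold, of full measure in $Z_V$ by Lemma \ref{lem:basic}. The stabilizers in $H^0$ of points $x\in Z^\circ$ are all conjugate, and each acts trivially on $(\fh_\C x)^\perp$.

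For $x\in Z^\circ$, put $\fm_x=\fh_x^\perp\subset\fh$. By the theorems of Kempf--Ness \cite{KN} and Mostow \cite{Mo}, the map $(x,\xi)\mapsto e^{i\xi}x$, for $\xi\in\fm_x$, is an analytic diffeomorphism onto $V^\circ$. Let $\tau(x,\xi)$ be its Jacobian, and put
\[
\rho_x(\xi)=\tfrac12\big(|e^{i\xi}x|^2-|x|^2\big)=|\xi x|^2+O(|\xi|^3).
\]
Along each ray, $\rho_x$ is strictly convex and increases to infinity. Suppose that $\varphi\ge0$ satisfies $\varphi(gz)=|\chi(g)|^2\varphi(z)$ for $g\in\bH$. Then for all real $k>0$,
\begin{equation}\label{eq:decomp}
\int_V\varphi\,e^{-k|z|^2/2}=\Big(\frac\pi k\Big)^{b/2}\int_{Z^\circ}\varphi\,e^{-k|x|^2/2}J_k(x),
\end{equation}
where, as in \cite{HK},
\[
J_k(x)=\Big(\frac k\pi\Big)^{b/2}\int_{\fm_x}e^{-k\rho_x(\xi)}|\chi(e^{i\xi})|^2\tau(x,\xi)\,d\xi .
\]
The number $\tau(x,0)$ is the Jacobian of $\xi\mapsto\xi x$. By Laplace's method, the part of $J_k$ coming from a small ball $|\xi|<\delta$ has an expansion $1+\sum_{j\ge1}a_j(x)k^{-j}$, locally uniformly in $x$. The functions $a_j$ are continuous, homogeneous, and invariant under $H$ and under scalar rotations.

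\begin{lemma}\label{lem:exact}
We have $J_k(x)=1$ for all $x\in Z^\circ$ and $k>0$.
\end{lemma}

\begin{proof}
We first show that all $a_j$ vanish. If not, let $j$ be least with $a_j\not\equiv0$, and choose a unit vector $x$ with $a_j(x)\ne0$. Consider
\[
f_m(z)=\int_H\chi(h)^{-1}\langle hz,x\rangle^m\,dh\in\cF .
\]
The continuous function $\max_h|\langle hz,x\rangle|^2e^{-|z|^2}$ attains its maximum $e^{-1}$ exactly on the compact set $Y=S^1\cdot H\cdot x$. So the integrals of $|f_m|^2e^{-m|z|^2}$ over $V$ and over $Z_V$, taken outside any fixed neighborhood of $Y$, are $O(e^{-(1+c)m})$ for some $c>0$.

On the other hand, $f_m$ is the orthogonal projection of $\langle\cdot,x\rangle^m$, which is a multiple of the reproducing kernel in degree $m$. Therefore
\begin{equation}\label{eq:peak}
\int_V|f_m|^2e^{-m|z|^2}=f_m(x)\Big(\frac\pi m\Big)^p\frac{m!}{m^m}\ge f_m(x)\Big(\frac\pi m\Big)^pe^{-m}.
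\end{equation}
Let $S'\subset H$ be the stabilizer of the line $\C x$, and let $\kappa$ be its character on this line. Since $x\in Z_V$, the group $S'$ has Lie algebra $\fh_x$, and $\kappa$ has finite order. Since $f_0(x)\ne0$, we have $\chi=\kappa^{\deg f_0}$ on $S'$. Let $m\to\infty$ with $m\equiv\deg f_0$ modulo the order of $\kappa$. Away from $S'$ we have $|\langle hx,x\rangle|<1$, while
\[
\langle e^\xi sx,x\rangle=\kappa(s)\big(1-\tfrac12|\xi x|^2+O(|\xi|^3)\big)\qquad(s\in S',\ \xi\in\fm_x).
\]
It follows that $f_m(x)\sim c'm^{-b/2}$ with $c'>0$.

Put $k=2m$. By scaling, the hypothesis $Q=I$ says that
\[
\int_V|f_m|^2e^{-k|z|^2/2}=(\pi/k)^{b/2}\int_{Z_V}|f_m|^2e^{-k|z|^2/2}.
\]
Let $U$ be a relatively compact neighborhood of $Y$ in $Z^\circ$ on which $a_j$ has constant sign and is bounded away from zero. Use the coordinates $(x,\xi)$ on the left side, over $U$ and for $|\xi|<\delta$, and subtract. We obtain
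\[
\int_U|f_m|^2e^{-m|z|^2}\big(a_jk^{-j}+O(k^{-j-1})\big)=O(e^{-(1+c'')m})
\]
with $c''>0$. By (\ref{eq:peak}), however, $\int_U|f_m|^2e^{-m|z|^2}\ge m^{-C}e^{-m}$. This contradiction shows that all $a_j$ vanish.

Now fix $x$, and let $v(u)$ be the integral of $|\chi(e^{i\xi})|^2\tau(x,\xi)$ over $\{\rho_x\le u\}$. This function is real analytic for $u>0$, because $\rho_x$ is proper and has no critical point other than $0$. By the analytic Morse lemma, $u^{-b/2}v(u)$ is given near $u=0$ by a convergent power series. Its coefficient of $u^j$ is a nonzero multiple of $a_j(x)$. Hence $v(u)$ is a constant multiple of $u^{b/2}$ for all $u>0$, and $J_k(x)=1$.
\end{proof}

Exactness for the Gaussian implies that the Laplace series terminates for every polynomial amplitude.

\begin{lemma}\label{lem:polynomial}
There are $x\in Z^\circ$ and a nonzero $\bH$-invariant regular $b$-form $\Omega$ on $O=\bH\cdot x$ such that, for every polynomial $q(y,\bar y)$,
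\begin{equation}\label{eq:poly}
\int_{\{y\in O:\ |y|^2\le|x|^2+u\}}q\,\Omega\wedge\bar\Omega\ \in\ u^{b/2}\,\C[u]
\end{equation}
as a function of $u>0$.
\end{lemma}

\begin{proof}
Choose invariant polynomials $w_1,\dots,w_{p-b}$ that are coordinates on a small open set $W\subset\varpi(V^\circ)$. On each fiber over $W$, the form $\Omega=f_0^2\,dz/dw$ is regular, invariant and nowhere zero. For a Schwartz function $\varphi$ on $V$, let $\mathcal I(\varphi)$ be the density on $W$ of the push-forward of $\varphi|f_0|^2$ times Lebesgue measure. Up to a constant, it is the fiber integral of $\varphi|f_0|^{-2}\Omega\wedge\bar\Omega$. By (\ref{eq:decomp}) and Lemma \ref{lem:exact},
\[
\mathcal I(e^{-k|z|^2/2})=k^{-b/2}\beta(w)e^{-kN(w)/2}.
\]
Here $\beta$ and $N$ are smooth and independent of $k$, and $N(w)$ is the minimum of $|z|^2$ on the fiber.

Let $q(z,\bar z)$ be $H^0$-invariant and homogeneous of degree $j$ in $\bar z$. Put $D=q(z,\partial/\partial z)$, with the derivatives on the right. Then $D$ commutes with $\bH$, and
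\[
De^{-k|z|^2/2}=(-k/2)^jq\,e^{-k|z|^2/2}.
\]
The transpose $D^t$ also commutes with $\bH$. So for $F\in C_c^\infty(W)$ we have
\[
D^t(|f_0|^2\,F\circ\varpi)=|f_0|^2\,(\widetilde DF)\circ\varpi ,
\]
where $\widetilde D$ is a differential operator on $W$ of order at most $j$. The derivatives of $F\circ\varpi$ grow at most polynomially, so we may integrate by parts. This gives $\mathcal I(D\varphi)=\widetilde D^{\,t}\mathcal I(\varphi)$. Consequently
\[
\mathcal I(q\,e^{-k|z|^2/2})=k^{-b/2}e^{-kN/2}\sum_{l=0}^j\beta_l(w)k^{-l}
\]
almost everywhere, with $\beta_l$ independent of $k$. Averaging over $H^0$ extends this to all polynomials $q$.

Choose a fiber $O$ on which these identities hold for all monomials and all rational $k>0$. By dominated convergence they hold for all $k>0$. Take $x\in O\cap Z^\circ$, replace $q$ by $q|f_0|^2$, and invert the Laplace transform in $k$.
\end{proof}

\subsection{The rank of the stabilizer}

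Let $x$, $O$ and $\Omega$ be as in Lemma \ref{lem:polynomial}. Write $S$ for the stabilizer of $x$ in $H^0$, and put $\fm=\fm_x$ and $\mathcal C=H^0\cdot x$. The compact orbit $\mathcal C$ is totally real in $O$, and $\Omega$ restricts to a nonzero invariant top form on it. So $\mathcal C$ is orientable, $S$ preserves the orientation of $\fm$, and $\int_{\mathcal C}\Omega\ne0$. Define
\[
\psi(y)=\langle y,x\rangle-|x|^2\quad(y\in O),\qquad\gamma(\xi)=e^{2i\xi}x\quad(\xi\in\fm).
\]
Then $\psi\circ\gamma=2\rho_x$, while $\operatorname{Re}\psi\le0$ on $\mathcal C$. Thus $\gamma$ meets $\mathcal C$ only at $\xi=0$, and it does so transversally. Let $D_u=\{\xi\in\fm:2\rho_x(\xi)\le u\}$.

\begin{lemma}\label{lem:thimble}
For every regular $b$-form $\eta$ on $O$, we have $\int_{D_u}\gamma^*\eta\in u^{b/2}\C[u]$.
\end{lemma}

\begin{proof}
Write $\eta=\varphi\Omega$. After averaging, we may assume that $\varphi$ is $S$-invariant. Then $\tilde\varphi(y,gx)=\varphi(g^{-1}y)$ is a regular function on $O\times O$, invariant under the diagonal action of $\bH$. Define $\tilde\psi$ from $\psi$ in the same way. For $0\le t\le1$, consider
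\[
\Gamma_t:H^0\times_SD_u\to O\times O,\qquad
[h,\xi]\mapsto\big(he^{i(1+t)\xi}x,\ he^{-i(1-t)\xi}x\big).
\]
We have $\tilde\psi\circ\Gamma_t=2\rho_x(\xi)$ for all $t$. The boundary therefore stays in the complex hypersurface $\tilde\psi=u$, on which holomorphic forms of top degree vanish. By Stokes' theorem, the integral of $\tilde\varphi\,\mathrm{pr}_1^*\Omega\wedge\mathrm{pr}_2^*\Omega$ over $\Gamma_t$ does not depend on $t$.

At $t=1$ the chain fibers over $\mathcal C$, and the integral is $\pm\int_{\mathcal C}\Omega\cdot\int_{D_u}\gamma^*\eta$.

At $t=0$ the chain is the graph, over the region in (\ref{eq:poly}), of the anti-regular involution $gx\mapsto(g^*)^{-1}x$. This involution pulls $\Omega$ back to a constant multiple of $\bar\Omega$. Since $O$ is closed in $V$, the restriction of $\tilde\varphi$ to the graph is a polynomial in $y$ and $\bar y$. Now apply (\ref{eq:poly}).
\end{proof}

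The next lemma is the topological input. It uses two theorems of Deligne \cite[4.1.1 and 4.2.6]{De}. Let $\bar Y$ be a smooth projective variety, and let $\bar Y\to\mathbb P^1$ be a morphism that is smooth over a Zariski open set $U$. Then the monodromy representation of $\pi_1(U)$ on the rational cohomology of a fiber is semisimple, and every invariant class is the restriction of a class on $\bar Y$.

\begin{lemma}\label{lem:topology}
Let $Y$ be a smooth connected affine variety of dimension $l\ge2$, with a regular function $\psi$. Let $\gamma:\R^l\to Y$ be a smooth map such that $\rho=\psi\circ\gamma$ is real, vanishes at $0$, and increases to infinity with positive derivative along each open ray. Suppose that $\int_{\{\rho\le u\}}\gamma^*\eta$ is a polynomial in $u>0$ for every regular $l$-form $\eta$.

Let $\mathcal C\subset\{\operatorname{Re}\psi\le0\}$ be a compact oriented submanifold of real dimension $l$ that meets $\gamma$ transversally at $\gamma(0)$. Then the rational homology class of $\mathcal C$ is nonzero in every smooth projective compactification $Y'$ of $Y$.
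\end{lemma}

\begin{proof}
Choose a smooth projective $\bar Y\to Y'$, isomorphic over $Y$, such that $\psi$ extends to a morphism $\bar Y\to\mathbb P^1$ and the boundary has normal crossings. Over a Zariski open set $U\subset\C$, the fibers $\bar Y_u$ are smooth, and the pairs $(\bar Y_u,Y_u)$ form a locally trivial family.

For real $u>0$ in $U$, let $\delta_u$ be the cycle $\gamma(\{\rho=u\})$ in $Y_u$. If $\alpha$ is a regular $(l-1)$-form on $Y$, then
\[
\int_{\delta_u}\alpha=\int_{\{\rho\le u\}}\gamma^*d\alpha
\]
is a polynomial in $u$. Periods are holomorphic under parallel transport of cycles, so these periods are unchanged by monodromy. The restrictions of the forms $\alpha$ span the top algebraic de Rham cohomology of the smooth affine variety $Y_u$, which is $H^{l-1}(Y_u;\C)$ by Grothendieck's theorem \cite{Gr}. Thus the class of $\delta_u$ is monodromy invariant in $H_{l-1}(Y_u;\mathbb Q)$, and hence in $H_{l-1}(\bar Y_u;\mathbb Q)$.

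Suppose that the latter class were nonzero. By semisimplicity it would pair nontrivially with an invariant cohomology class, and that class would extend to $\bar Y$. This is impossible, because $\delta_u$ bounds $\gamma(\{\rho\le u\})$ in $\bar Y$.

So $\delta_u$ bounds a rational chain in $\bar Y_u$, which is disjoint from $\mathcal C$. Subtracting this chain from $\gamma(\{\rho\le u\})$ gives a cycle that meets $\mathcal C$ once, transversally. Its image in $Y'$ has intersection number $\pm1$ with $\mathcal C$.
\end{proof}

\begin{proposition}\label{prop:rank}
The group $S$ contains a maximal torus of $H^0$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:topology} to $Y=O\times O$, with the function $\psi(y_1)+\psi(y_2)$, the map $\gamma\times\gamma$, and the submanifold $\mathcal C\times\mathcal C$. Regular top forms on $Y$ are sums of products of top forms on the factors. The convolution of two elements of $u^{b/2-1}\C[u]$ is a polynomial, so the hypothesis follows from Lemma \ref{lem:thimble}.

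By equivariant resolution of singularities, we may take $Y'$ to carry the diagonal action of $\bH$. The lemma gives a cohomology class on $Y'$ whose integral over $\mathcal C\times\mathcal C$ is nonzero. Let $T$ be a maximal torus of $H^0$. Its action on the projective manifold $Y'$ is Hamiltonian, so this class has a $T$-equivariant extension \cite{Ki}. If $T$ had no fixed point on $\mathcal C\times\mathcal C$, the integral would vanish by the localization theorem \cite{AB}. Hence $T$ fixes a point of $\mathcal C=H^0/S$.
\end{proof}

\subsection{End of the classification}

\begin{proof}[Proof of necessity in Theorem \ref{thm:linear}]
Let $T\subset S$ be a maximal torus of $H^0$. We have $V=\fh_\C x\oplus\fc$, where $S$ acts trivially on $\fc=(\fh_\C x)^\perp$ and $\fh_\C x\cong\fh_\C/\mathfrak s_\C$. Hence $\fc=V^T$ has dimension $p-b$, and the nonzero weights of $V$ are roots, each of multiplicity one.

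It follows that the center of $H^0$ acts trivially. Each nontrivial irreducible summand of $V$ belongs to one simple factor, and its highest weight is the highest root or the highest short root. In both cases the short roots of that factor occur as weights. So each simple factor acts on at most one summand. We must rule out the highest short root of a factor with two root lengths.

All these summands are self-dual with weights in the root lattice, so they are of real type. Choose orthonormal coordinates in which $H^0$ acts by real matrices. Then $\chi$ is trivial on $H^0$ by (\ref{eq:chi}), the polynomial $q(z)=\sum z_j^2$ is $H^0$-invariant, and $\fc$ is stable under conjugation.

For each of the $b/2$ positive roots $\alpha$ that are weights of $V$, choose a root vector $E_\alpha$ and a unit weight vector $v_\alpha$. Write $E_\alpha y=\lambda_\alpha(y)v_\alpha$ for $y\in\fc$. The linear form $\lambda_\alpha$ is nonzero, since $E_\alpha x\ne0$. Because $[E_\alpha,E_\alpha^*]$ annihilates $\fc$ and $\overline{E_\alpha}=-E_\alpha^*$, we have
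\[
|E_\alpha y|=|E_\alpha^*y|=|E_\alpha\bar y| .
\]
So $\lambda_\alpha$ is a multiple of a real linear form. Put $\Pi=\prod_\alpha\lambda_\alpha$.

The space $\fc$ lies in $Z_V$, since the moment map at a $T$-fixed point is $T$-invariant and vanishes on $\ft$. The map $H^0/S\times(\fc\cap V^\circ)\to Z^\circ$ is a covering whose degree is the index of $S$ in its normalizer. The orbits are orthogonal to $\fc$, and the root plane of $\alpha$ is mapped conformally with a factor proportional to $|\lambda_\alpha(y)|$. So the Jacobian is a constant times $|\Pi|^2$. By (\ref{eq:decomp}) and Lemma \ref{lem:exact} with $k=2$,
\begin{equation}\label{eq:restrict}
\int_V|f|^2e^{-|z|^2}=\text{const}\cdot\int_\fc|f\,\Pi|^2e^{-|y|^2}
\end{equation}
for all $H^0$-invariant polynomials $f$.

For the weight $e^{-|z|^2}$ on $\C^r$, the adjoint of multiplication by $q$ is $\Delta=\sum\partial_j^2$. If $f$ is homogeneous of degree $m$, then $\Delta(qf)=(2r+4m)f+q\Delta f$, and so
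\[
\|qf\|^2=(2r+4m)\|f\|^2+\|\Delta f\|^2 .
\]
On $V$ this gives $\|q\|^2/\|1\|^2=2p$. On $\fc$, where $r=p-b$ and $\deg\Pi=b/2$, it gives
\[
\|q\Pi\|^2/\|\Pi\|^2=2p+\|\Delta\Pi\|^2/\|\Pi\|^2 .
\]
Comparing the cases $f=1$ and $f=q$ of (\ref{eq:restrict}), we conclude that $\Delta\Pi=0$.

Hence $\Pi$ has no repeated factor. Indeed, suppose that $\Pi=\lambda^j\Pi'$ with $\lambda$ real, $j\ge2$, and $\lambda\nmid\Pi'$. Then $\Delta\Pi\equiv j(j-1)|\lambda|^2\lambda^{j-2}\Pi'\not\equiv0$ modulo $\lambda^{j-1}$, where $|\lambda|$ is the norm of the linear form.

Finally, suppose that some summand has as its highest weight the highest short root of a factor with two root lengths. Choose a short positive root $\alpha$ and a long root $\beta$ of that factor which are not orthogonal. Since $\pm\beta$ are not weights of $V$, the three-dimensional subgroup attached to $\beta$ fixes $\fc$ pointwise. This subgroup contains an element inducing the reflection $s_\beta$. So $\lambda_\alpha$ is proportional to $\lambda_{\alpha'}$, where $\alpha'$ is the positive one of $\pm s_\beta\alpha$. As $\alpha'\ne\alpha$, the polynomial $\Pi$ has a repeated factor, a contradiction. Therefore $V$ has adjoint type.
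\end{proof}

\section{Discussion and examples}\label{sec:examples}

Our first example is the action of the circle on $\mathbb P^3$ with weights $(1,-1,0,0)$, where $\ell=\mathcal O(1)$ and $\sqrt K=\mathcal O(-2)$. The action is generically free on $Z$, and $Z$ contains a projective line of fixed points. The slice along this line is the sum of a trivial representation and $\C^2$ with weights $(1,-1)$. Integrating $|z_0z_1|^{2j}$ over the cone $|z_0|=|z_1|$ shows that the eigenvalues of the model are
\[
\lambda_j=\frac{\sqrt\pi\,\Gamma(2j+\frac32)}{2^{2j+1/2}(j!)^2}
=\frac{\Gamma(j+\frac34)\Gamma(j+\frac54)}{(j!)^2},\qquad j\ge0 .
\]
They decrease to $1$ from $\lambda_0=\pi/(2\sqrt2)$.

No asymptotic analysis is needed in this case. The invariant monomials $(z_0z_1)^jz_2^{l}z_3^{l'}$ of degree $k-2$ are orthogonal for both inner products. Polar coordinates on $\C^4$, as in (\ref{eq:cone}), show that the eigenvalues of $B_k^*B_k$ are exactly
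\[
\frac{\Gamma(k+2)}{\sqrt k\,\Gamma(k+\frac32)}\,\lambda_j,\qquad0\le2j\le k-2,
\]
with multiplicities $k-1-2j$. Thus
\[
\|B_k^*B_k-I\|\to\frac{\pi}{2\sqrt2}-1\approx0.11 .
\]
For small $\epsilon$, the count $n_k(\epsilon)$ grows like $k$, in a space whose dimension grows like $k^2$. The density that compares the two norms tends to $1$ at each point of the open stratum, but not uniformly.

For a second example, let $G$ be semisimple and act on $\mathbb P(\fg_\C\oplus\C^j)$, where $j\ge1$ and $j+\dim G$ is even. The stabilizers in $Z$ range from a maximal torus to all of $G$, so $0$ is a singular value. Nevertheless, Theorem \ref{thm:linear} and polar coordinates show that $B_k^*B_k$ is a scalar for each $k$, and that this scalar tends to $1$. This is a compact counterpart of the example of Hall and Lewis.

A third example shows that the hypothesis $\cF\ne0$ in Theorem \ref{thm:linear} is doing real work. Let the circle act on $\C^3$ with weights $(1,1,-1)$, and define $J_k$ formally by putting $|\chi|^2=|\det|^{-1}$. The identity
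\[
\int_\R e^{-t(e^\xi+e^{-\xi})}e^{\xi/2}\,d\xi=\sqrt{\pi/t}\;e^{-2t}
\]
shows that $J_k\equiv1$, although the representation does not have adjoint type. There is no contradiction, because no polynomial has the required half-integral weight. Thus the classification cannot be obtained from the vanishing of the coefficients $a_j$ alone.

We close with two matters that we have not settled. Our compactness argument gives no rate of convergence in Theorem \ref{thm:spectrum}. Also, exact unitarity for a fixed $k$ on a nonlinear manifold depends on the K\"ahler metric as well as on the slice representations, and we have not characterized it.

\begin{thebibliography}{MM2}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, \emph{Topology} \textbf{23} (1984), 1--28.

\bibitem[Ch]{Ch} L. Charles, Toeplitz operators and Hamiltonian torus actions, \emph{J. Funct. Anal.} \textbf{236} (2006), 299--350.

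\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} \textbf{40} (1971), 5--57.

\bibitem[DG]{DG} J. Denef and A. Gyoja, Character sums associated to prehomogeneous vector spaces, \emph{Compositio Math.} \textbf{113} (1998), 273--346.

\bibitem[FMN]{FMN} C. Florentino, J. Mour\~ao and J. P. Nunes, Coherent state transforms and vector bundles on elliptic curves, \emph{J. Funct. Anal.} \textbf{204} (2003), 355--398.

\bibitem[Ga]{Ga} A. Galasso, Scaling limits for equivariant Szeg\H{o} kernels near a singular point of the moment map and applications to K\"ahler reduction, arXiv:2611.30311.

\bibitem[Gi]{Gi} J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices, \emph{J. Math. Phys.} \textbf{6} (1965), 440--449.

\bibitem[Gr]{Gr} A. Grothendieck, On the de Rham cohomology of algebraic varieties, \emph{Publ. Math. IH\'ES} \textbf{29} (1966), 95--103.

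\bibitem[GS]{GS} V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} \textbf{67} (1982), 515--538.

\bibitem[Ha]{Ha} B. C. Hall, Harmonic analysis with respect to heat kernel measure, \emph{Bull. Amer. Math. Soc.} \textbf{38} (2001), 43--78.

\bibitem[HK]{HK} B. C. Hall and W. D. Kirwin, Unitarity in ``quantization commutes with reduction'', \emph{Comm. Math. Phys.} \textbf{275} (2007), 401--422.

\bibitem[HL]{HL} B. C. Hall and B. D. Lewis, A unitary ``quantization commutes with reduction'' map for the adjoint action of a compact Lie group, arXiv:1709.08531.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton Univ. Press, 1984.

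\bibitem[Kw]{Kw} W. D. Kirwin, Higher asymptotics of unitarity in ``quantization commutes with reduction'', arXiv:0810.4933.

\bibitem[Li]{Li} H. Li, Singular unitarity in ``quantization commutes with reduction'', arXiv:0706.1471.

\bibitem[LS]{LS} M. Lindner and M. Seidel, An affirmative answer to a core issue on limit operators, \emph{J. Funct. Anal.} \textbf{267} (2014), 901--917.

\bibitem[Lu]{Lu} D. Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} \textbf{33} (1973), 81--105.

\bibitem[MM1]{MM1} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Birkh\"auser, 2007.

\bibitem[MM2]{MM2} X. Ma and G. Marinescu, Exponential estimate for the asymptotics of Bergman kernels, \emph{Math. Ann.} \textbf{362} (2015), 1327--1347.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, Bergman kernels and symplectic reduction, \emph{Ast\'erisque} \textbf{318} (2008).

\bibitem[Mi]{Mi} M. Miglioli, HCIZ integral formula as unitarity of a canonical map between reproducing kernel spaces, arXiv:2312.16816.

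\bibitem[Mo]{Mo} G. D. Mostow, On covariant fiberings of Klein spaces, \emph{Amer. J. Math.} \textbf{77} (1955), 247--278.

\bibitem[Pa]{Pa} R. Paoletti, The Szeg\H{o} kernel of a symplectic quotient, \emph{Adv. Math.} \textbf{197} (2005), 523--553.

\bibitem[Sj]{Sj} R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, \emph{Ann. of Math.} \textbf{141} (1995), 87--129.

\bibitem[SL]{SL} R. Sjamaar and E. Lerman, Stratified symplectic spaces and reduction, \emph{Ann. of Math.} \textbf{134} (1991), 375--422.

\bibitem[Te]{Te} C. Teleman, The quantization conjecture revisited, \emph{Ann. of Math.} \textbf{152} (2000), 1--43.

\bibitem[Va]{Va} V. A. Vassiliev, \emph{Applied Picard--Lefschetz Theory}, Amer. Math. Soc., 2002.

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

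\end{thebibliography}

\end{document}
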